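\documentclass[11pt,reqno,oneside]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{bbm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\def\idty{\mathbbm{1}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dom}{Dom}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\allowdisplaybreaks
\numberwithin{equation}{section}

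\begin{document}

\title[Suppression of Transport in Almost Every Electric Walk]{Exponential Suppression of Transport\\in Almost Every Electric Quantum Walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider translation-invariant quantum walks on the line with arbitrary coin dimension and jump length. For an open set of coins of full measure, the velocity in a rational electric field differs from the drift imposed by the index of the walk by an amount that is exponentially small in the period of the field, uniformly in its numerator. In every irrational field it equals the drift. The statement fails for some walks, and near irrational fields we identify the obstruction as a channel with quantized velocity. For split-step walks with two arbitrary coins we compute velocity, revivals and spectrum exactly, and we determine the typical rate of decay.
\end{abstract}

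\maketitle

\section{Introduction}

A quantum walk in an electric field $\Phi=2\pi n/m$ is a periodic system, so it generally spreads ballistically. In the models that have been solved, however, the speed is exponentially small in the period $m$. Is this a feature of these models, or of electric walks in general?

The known results rest on a trace formula for the two-state shift-coin walk, which was used in \cite{ewalks} to prove revivals. Abdul-Rahman and Stolz \cite{AS} obtained the velocity bound $(4|a|)^m$ for a split-step walk with two equal coins of transmission coefficient $a$. Abdul-Rahman, Cedzich, Stolz and Werner \cite{ACSW} reduced that walk to the shift-coin walk by sieving and showed that its velocity is exactly $|a|^m$. Lieb--Robinson bounds with the optimal velocity for the same two models followed in \cite{ACS}. For general periodic coins there are upper and lower bounds in terms of the moduli of the transmission coefficients \cite{AJO}, but these upper bounds do not see the field. For almost every irrational field the shift-coin walk localizes \cite{CW}.

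We remove the restriction to solvable models. Every translation-invariant walk on the line is a product of shifts and coins. We show that for any choice of the shifts and almost every choice of the coins, exponential suppression holds for all rational fields at once (Theorem~\ref{thm:main}). Some exceptional coins must be excluded, because there are slow walks that a suitable field accelerates to unit speed. Theorem~\ref{thm:dich} gives the corresponding alternative for every walk. For split-step walks with two independent coins we find an exact formula (Theorem~\ref{thm:ss}). It shows that the velocity lies between $|a_1a_2|^m$ and $|a_1a_2|^{m/2}$, and that the smaller value gives the typical rate.

In momentum space an electric walk is a quasi-periodic unitary cocycle, and its velocity is what ergodic theorists call the degree. We rely on Avila's global theory \cite{Avila}, as extended by Avila, Jitomirskaya and Sadel \cite{AJS}. The quantization in Theorem~\ref{thm:dich}(a) is a counterpart of known results: Fr\k{a}czek \cite{Fraczek} proved that the degree of an $SU(2)$ cocycle is an integer, and Hou, Pan and Zhou \cite{HPZ} related degree and acceleration for orthogonal cocycles and classified the analytic $SO(3)$ case. Krikorian \cite{Krikorian} and Karaliolios \cite{Kara} showed that nonzero degree is unstable under general smooth perturbations, at a fixed frequency satisfying an arithmetic condition. Here we may perturb only finitely many coins, and we need all frequencies simultaneously. The main new ingredient is a transversality argument, based on Lemma~\ref{lem:split}, which achieves this.

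Section~\ref{sec:model} introduces the model and states the results. Theorems~\ref{thm:main} and~\ref{thm:dich} are proved in Section~\ref{sec:proof}, and Theorem~\ref{thm:ss} in Section~\ref{sec:ss}.

\section{Model and results}\label{sec:model}

\subsection{Quantum walks}

Let $d\ge2$ and $\mathcal H=\ell^2(\bbZ)\otimes\bbC^d$. We write $T$ for the translation by one site to the right and $Q$ for the position operator. Walks are built from
\begin{itemize}
\item[(a)] \emph{shifts} $S=T^{s}\otimes P+\idty\otimes(\idty-P)$, where $s=\pm1$ and $P$ is an orthogonal projection on $\bbC^d$;
\item[(b)] \emph{coins} $C\in U(d)$, which act in the same way at every site.
\end{itemize}
We fix shifts $S_1,\dots,S_J$ with data $(s_j,P_j)$ and consider
\begin{equation}\label{eq:W}
W=S_1C_1S_2C_2\cdots S_JC_J,\qquad \bC=(C_1,\dots,C_J)\in U(d)^J.
\end{equation}
Every translation-invariant banded unitary has this form for suitable shifts \cite{Vogts}. The integer $\nu=\sum_js_j\operatorname{rank}P_j$ is the \emph{index} of $W$ \cite{GNVW}. It vanishes for the usual shift-coin and split-step walks.

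Under the Fourier transform $\hat\psi(\theta)=\sum_xe^{-ix\theta}\psi(x)$, the walk becomes multiplication by the trigonometric polynomial
\[
A(\theta)=D_1(\theta)C_1\cdots D_J(\theta)C_J,\qquad D_j(\theta)=e^{-is_j\theta}P_j+\idty-P_j .
\]
Its determinant is a constant multiple of $e^{-i\nu\theta}$.

\subsection{Electric fields}

The walk in the field $\Phi\in\bbR/2\pi\bbZ$ is $W_\Phi=e^{i\Phi Q}W$. A field is \emph{rational} if $\Phi=2\pi n/m$, where $m\ge1$ and $n$ are always taken to be coprime, and \emph{irrational} otherwise. We have
\[
\widehat{W_\Phi^t\psi}(\theta+t\Phi)=A_t(\theta)\hat\psi(\theta),\qquad A_t(\theta):=A(\theta+(t-1)\Phi)\cdots A(\theta+\Phi)A(\theta).
\]
As in \cite{ACSW}, the \emph{maximal velocity} is
\[
v(W_\Phi)=\sup_{\psi\in\dom(Q),\ \|\psi\|=1}\ \limsup_{t\to\infty}\frac1t\|QW_\Phi^t\psi\|.
\]
To compute it, let a dot denote $\partial_\theta$ and put
\[
(\CU Y)(\theta)=A(\theta)^{-1}Y(\theta+\Phi)A(\theta),\qquad X_t=iA_t^{-1}\dot A_t=\sum_{s=0}^{t-1}\CU^sX_1 .
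\]
The operator $W_\Phi^{-t}QW_\Phi^t-Q$ is multiplication by the Hermitian matrix $X_t(\theta)$, and $\|X_t(\theta)\|\le Jt$. Since $\CU$ is unitary on the matrix-valued $L^2$ functions, the mean ergodic theorem gives $X_t/t\to V$ in $L^2$, with $\CU V=V$. Multiplication by $V$ is the \emph{velocity operator}, and $v(W_\Phi)=\|V\|$. Because $\tr V(\theta)=\nu$, no field can remove the mean drift $\nu/d$. We therefore study
\[
u(W_\Phi):=\Big\|V-\frac\nu d\Big\|,\qquad\text{so that } u(W_\Phi)=v(W_\Phi)\text{ if }\nu=0 .
\]

For a rational field, $W_\Phi^m$ is multiplication by $A_m$. Its eigenvalues $e^{i\omega_s(\theta)}$ and eigenprojections can be chosen real-analytic by Rellich's theorem \cite{Kato}, and the eigenvalues of $V(\theta)$ are $-\dot\omega_s(\theta)/m$ \cite{AVWW}. Moreover, $A_m(\theta+\Phi)=A(\theta)A_m(\theta)A(\theta)^{-1}$. This gives the observation behind Chambers' formula \cite{Chambers}:
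\begin{equation}\label{eq:chambers}
\det(z-A_m(\theta))\ \text{ is $2\pi/m$-periodic in }\theta .
\end{equation}

\subsection{The speed limit of general electric walks}

Our main result is the following.

\begin{theorem}\label{thm:main}
Fix $d\geq2$ and any shifts $S_1,\dots,S_J$. There is an open set of full Haar measure in $U(d)^J$ such that for every $\bC$ in this set there are $K,c>0$ with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For every rational field $\Phi=2\pi n/m$,
\[
u(W_\Phi)\le Ke^{-cm}.
\]
\item For every irrational field, $u(W_\Phi)=0$.
\item If $\nu=0$, then for every rational field there are unimodular $z_1,\dots,z_d$ such that
\[
\big\|(W_\Phi^m-z_1)\cdots(W_\Phi^m-z_d)\big\|\le Ke^{-cm},
\]
and $\spec(W_\Phi)$ has Lebesgue measure at most $Ke^{-cm}$.
\end{enumerate}
\end{theorem}

The proof does not give an explicit value of $c$, but the exponential order cannot be improved.

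\begin{remark}
Let $\nu=0$ and let all $P_j$ have rank one. The coefficient $B$ of $e^{-iJ\theta/2}$ in $A$ has rank at most one, and $\tr B\ne0$ for almost all coins. The coefficient of $e^{-iJm\theta/2}$ in $\tr A_m$ has modulus $|\tr B|^m$, whereas $|\tr\dot A_m|\le dm\,v(W_\Phi)$. Hence $v(W_\Phi)\ge\frac J{2d}|\tr B|^m$ for all rational fields.
\end{remark}

\begin{remark}
Theorem~\ref{thm:main} also holds if all shifts are of the form $T\otimes P_j+T^{-1}\otimes(\idty-P_j)$. The symbol is then $e^{iJ\theta}A(2\theta)$, with $A$ as above and all $s_j=1$. So the value of $u$ in the field $\Phi$ is $2u(W_{2\Phi})$.
\end{remark}

The next theorem makes no assumption on the coins.

\begin{theorem}\label{thm:dich}
Let $W$ be any walk \eqref{eq:W} and let $\Phi_0$ be irrational.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The spectrum of the velocity operator of $W_{\Phi_0}$ consists of at most $d$ points. Its spectral projections are analytic in $\theta$, and an eigenvalue of $V(\theta)$ of multiplicity $l$ lies in $\frac1l\bbZ$.
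\item Exactly one of the following holds.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $u(W_{\Phi_0})=0$, and there are $K,c>0$ such that $u(W_\Phi)\le Ke^{-cm}$ for all $\Phi=2\pi n/m$ in a neighborhood of $\Phi_0$.
\item $u(W_{\Phi_0})\ge d^{-2}$, and $\liminf u(W_{2\pi n/m})\ge d^{-3}$ along the continued fraction approximants $n/m$ of $\Phi_0/2\pi$.
\end{enumerate}
\end{enumerate}
\end{theorem}

We turn to split-step walks. Here $d=2$, the $P_\pm$ are the coordinate projections, and
\begin{equation}\label{eq:ss}
W=S_+C_1S_-C_2,\qquad S_\pm=T^{\pm1}\otimes P_\pm+\idty\otimes P_\mp,\qquad C_j=\begin{bmatrix}a_j&b_j\\-\bar b_j&\bar a_j\end{bmatrix}\in SU(2).
\end{equation}

\begin{theorem}\label{thm:ss}
Let $W$ be as in \eqref{eq:ss} and $\Phi=2\pi n/m$. Put
\[
r=|a_1a_2|^m,\qquad \gamma=\tfrac12\tr A_m(0)+(-1)^m\re\big((a_1a_2)^m\big).
\]
Then $|\gamma|\le1-r$, and the following holds.
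\begin{enumerate}[label=\textup{(\alph*)}]
\item The maximal velocity is
\[
v(W_\Phi)=\tfrac12\Big(\sqrt{(1+r)^2-\gamma^2}-\sqrt{(1-r)^2-\gamma^2}\Big).
\]
In particular, $|a_1a_2|^m\le v(W_\Phi)\le|a_1a_2|^{m/2}$.
\item The revival relation $\|W_\Phi^{2m}-2\gamma W_\Phi^m+\idty\|=2|a_1a_2|^m$ holds.
\item $\spec(W_\Phi)=\{e^{i\omega}:|\cos(m\omega)-\gamma|\le r\}$. This set has Lebesgue measure $4\arcsin v(W_\Phi)$, and the spectrum is absolutely continuous if $r>0$.
\item For almost every $(C_1,C_2)$ there is $K$ such that, for all rational fields,
\[
|a_1a_2|^m\le v(W_\Phi)\le Km^5|a_1a_2|^m .
\]
\end{enumerate}
\end{theorem}

By (a) and Theorem~\ref{thm:dich}, a split-step walk has velocity zero in every irrational field unless $|a_1a_2|=1$. So in this family the exceptional walks are exactly those with two diagonal coins. The formula for the measure of the spectrum was obtained for $C_1=\idty$ in \cite{ACS}.

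Up to a phase, the model of \cite{AS,ACSW} with parameter $\Phi=2\pi n/m$ is the walk \eqref{eq:ss} with $C_1=e^{-i\Phi\sigma_3/2}C_2$ in the field $2\Phi$. Its velocity $|a|^m$ equals $\sqrt r$ for odd $m$ and $r$ for even $m$. Thus both bounds in (a) are attained, and by (d) the rate found in \cite{ACSW} for odd $m$ is only half of the typical one.

\begin{example}
Let $C_H$ be the Hadamard coin, fix an irrational $\Phi_0$, and consider the walk of index zero
\[
W=S_+\diag(e^{-i\Phi_0},1)\,C_HS_+S_-C_H^{-1}S_+^{-1}.
\]
Put $\Delta=\diag(e^{i(\Phi-\Phi_0)},1)$. Conjugation by $S_+\Delta C_H$ does not change the velocity, and it turns $W_\Phi$ into $e^{i\Phi Q}S_+S_-C_H^{-1}\Delta C_H$. This is an electric shift-coin walk with transmission coefficient $|\cos((\Phi-\Phi_0)/2)|$. Hence $v(W)=|\cos(\Phi_0/2)|$, which can be arbitrarily small. On the other hand $v(W_{\Phi_0})=1$, and by Theorem~\ref{thm:ss}(a) the velocity tends to $1$ along the continued fraction approximants of $\Phi_0/2\pi$. So alternative (ii) occurs, and Theorem~\ref{thm:main} does not hold for all coins.
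\end{example}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:dich}}\label{sec:proof}

We first give a criterion for exponential suppression in terms of the growth of $A_t$ at complex momenta. We verify it near irrational fields with $u=0$, and near rational fields for which the bands of $A_m$ do not touch. Finally we show that, for almost all coins, every field is of one of these two types.

We write $\int_y$ for the mean over the line $\im\theta=y$, and $\int=\int_0$. We set $\|f\|_h=\sup_{|\im\theta|\le h}\|f(\theta)\|$ and $f^\#(\theta)=f(\bar\theta)^*$. Since $A^\#=A^{-1}$, the involution $\#$ commutes with $\CU$. The constants $K,c>0$ may change from line to line.

\subsection{A criterion for exponential suppression}

By subadditivity we can define
\[
\Lambda(\Phi,y)=\lim_{t\to\infty}\frac1t\log\max_{\theta\in\bbR}\|A_t(\theta+iy)\|-\frac{\nu y}d,\qquad \Lambda_\eps(\Phi)=\max_\pm\Lambda(\Phi,\pm\eps).
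\]
The limit is an infimum, so $\Lambda_\eps$ is upper semicontinuous in $(\bC,\Phi)$. It measures the growth of the tilted walk $e^{yQ}W_\Phi e^{-yQ}$, which also underlies the propagation bounds in \cite{CJWW,ACS}.

\begin{lemma}\label{lem:boot}
Let $\eps>0$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For every field, $u(W_\Phi)\le\Lambda_\eps(\Phi)/\eps$.
\item If $\Phi=2\pi n/m$ and
\begin{equation}\label{eq:crit}
\Lambda_\eps(\Phi)\le\frac\eps{2d^2},
\end{equation}
then $u(W_\Phi)\le Ke^{-\eps m/(2d^2)}$, where $K$ depends only on $d$ and $J$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $0\le y\le\eps$, the three-lines theorem gives
$\log\|A_t(\theta+iy)\|\le\frac y\eps\log\max_{\bbR}\|A_t(\cdot+i\eps)\|$. Also
\begin{equation}\label{eq:taylor}
A_t(\theta+iy)=A_t(\theta)\big(\idty+yX_t(\theta)+O(y^2)\big).
\end{equation}
Letting $y\downarrow0$ yields $X_t(\theta)\le\eps^{-1}\log\max_\bbR\|A_t(\cdot+i\eps)\|$. Hence $V-\nu/d\le\Lambda(\Phi,\eps)/\eps$. Negative $y$ give $\nu/d-V\le\Lambda(\Phi,-\eps)/\eps$.

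(b) Let $M(\theta)=e^{i\nu m\theta/d}A_m(\theta)$. By the spectral radius formula in the algebra of continuous matrix functions, $e^{m\Lambda(\Phi,y)}$ is the largest modulus of an eigenvalue of $M$ on the line $\im\theta=y$. By \eqref{eq:chambers}, the $k$-th elementary symmetric function of the eigenvalues of $M$ has the form
\[
e_k(\theta)=\sum_{\mu}c_{k,\mu}e^{i\mu m\theta},\qquad\mu\in\frac{k\nu}d+\bbZ,\quad|\mu|\le2dJ .
\]
On the lines $\im\theta=\pm\eps$ we have $|e_k|\le2^de^{\eps m/(2d)}$ by \eqref{eq:crit}. Every nonzero $\mu$ satisfies $|\mu|\ge1/d$. Hence $|c_{k,\mu}|\le2^d\delta$ for $\mu\neq0$, where $\delta=e^{-\eps m/(2d)}$.

It follows that $|e_k(\theta)-e_k(0)|\le K\delta$ for $|\im\theta|\le1/m$. An eigenvalue $z$ of $M(\theta)$ at such a point is bounded by $K$, and therefore $|\det(z-M(0))|\le K\delta$. As $M(0)$ is unitary, $|z|\le1+K\delta^{1/d}$. Thus $\Lambda_{1/m}(\Phi)\le K\delta^{1/d}/m$. Now apply (a) with $1/m$ in place of $\eps$.
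\end{proof}

\subsection{Irrational fields}

Let $\Phi$ be irrational. Since $\CU V=V$, the eigenvalues $v_1\ge\dots\ge v_d$ of $V(\theta)$ are almost everywhere constant. Put $\kappa_k=v_1+\dots+v_k$ and
\[
L^k(y)=\lim_{t\to\infty}\frac1t\int_y\log\|\wedge^kA_t\|=\inf_t\frac1t\int_y\log\|\wedge^kA_t\| .
\]
The cocycle $(\Phi,A)$ is \emph{$k$-dominated} on a line $\im\theta=y$ if on this line there is a continuous, not necessarily orthogonal, projection $\Pi$ of rank $k$ with $\CU\Pi=\Pi$ and
\begin{equation}\label{eq:dom}
\|A_t|_{\ker\Pi}\|\,\|(A_t|_{\ran\Pi})^{-1}\|\le Ke^{-ct}\qquad(t\ge0).
\end{equation}
We use the following facts about entire periodic functions $A$ with values in $GL(d,\bbC)$.
\begin{enumerate}[label=(F\arabic*)]
\item $L^k$ is convex and piecewise affine, with slopes in $\frac1{d!}\bbZ$. If $L^k$ is affine near $y$ and $L^k(y)-L^{k-1}(y)>L^{k+1}(y)-L^k(y)$, then the cocycle is $k$-dominated on the line $\im\theta=y$ \cite[Theorems 1.2--1.4]{AJS}.
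\item Domination is an open condition on $(\Phi,A)$ in the uniform norm on the line. The projection $\Pi$ is unique, depends continuously on $(\Phi,A)$ and analytically on $A$, and is holomorphic in $\theta$ on the union of the lines of domination; see \cite{Ruelle} and \cite[Section 3]{AJS}.
\end{enumerate}
We also need Ruelle's derivative formula \cite{Ruelle}. On a line of domination, replacing $A$ by $A(\idty+\tau Y+O(\tau^2))$ changes $L^k(y)$ by
\begin{equation}\label{eq:ruelle}
\tau\re\int_y\tr(\Pi Y)+O(\tau^2).
\end{equation}
Indeed, write the perturbed dominant bundle as a graph over $\ran\Pi$. In these coordinates the perturbed cocycle is $A(\idty+\tau\Pi Y\Pi+O(\tau^2))$ on $\ran\Pi$, and $L^k$ is the mean logarithm of the modulus of its determinant. In particular, the slope of $L^k$ at $y$ is $\re\int_y\tr(\Pi X_1)$. By (F1) and (F2), this slope is locally constant among dominated cocycles with irrational field.

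\begin{lemma}\label{lem:slope}
There is $\eps>0$ such that $L^k(y)=\kappa_ky$ for $0\le y\le\eps$ and all $k$. If $u(W_\Phi)=0$, then $\Lambda_\eps(\Phi)=0$ for small $\eps$.
\end{lemma}

\begin{proof}
The function $g_t(y)=\frac1t\int_y\log\|\wedge^kA_t\|$ is convex and vanishes at $0$. By \eqref{eq:taylor}, its right derivative $\beta_t$ at $0$ is the mean of the sum of the $k$ largest eigenvalues of $X_t/t$. So $\beta_t\to\kappa_k$. From $g_t(y)\ge\beta_ty$ we get $L^k(y)\ge\kappa_ky$ for $y\geq0$. From $L^k\le g_t$ we see that the right derivative of $L^k$ at $0$ is at most $\kappa_k$. The first claim now follows from (F1).

In the same way $L^1(y)=v_dy$ for small $y\le0$. By unique ergodicity, $\frac1t\log\max_\bbR\|A_t(\cdot+iy)\|\to L^1(y)$ \cite{Furman}. Hence $\Lambda(\Phi,y)=L^1(y)-\nu y/d$, which gives the second claim.
\end{proof}

If $v_k>v_{k+1}$, Lemma~\ref{lem:slope} and (F1) show that the cocycle is $k$-dominated on all lines with small $y>0$. Unitarity allows us to continue $\Pi$ across the real axis.

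\begin{lemma}\label{lem:reflect}
Suppose that the cocycle is $k$-dominated on the line $\im\theta=\eps>0$ and that $L^k$ has slope $\kappa_k$ at $\eps$. Then $\Pi$ extends holomorphically to a neighborhood of the strip $|\im\theta|\le\eps$, and $\Pi^\#=\Pi$.
\end{lemma}

\begin{proof}
By convexity and Lemma~\ref{lem:slope}, $L^k(\eps)=\kappa_k\eps$. Let $Y=Y^\#$ be a trigonometric polynomial, and let $L^k_\tau$ belong to $Ae^{i\tau Y}$ for small real $\tau$. This cocycle is unitary on the real axis, so $L_\tau^k(0)=0$. The slope of $L_\tau^k$ at $\eps$ is still $\kappa_k$. Convexity gives $L^k_\tau(\eps)\le\kappa_k\eps$, with equality at $\tau=0$. By \eqref{eq:ruelle}, $\int_\eps\tr(\Pi Y)$ is real.

Expand $\Pi=\sum_x\Pi_xe^{ix\theta}$ near the line and take $Y=He^{-ix\theta}+H^*e^{ix\theta}$ with an arbitrary matrix $H$. We obtain $\Pi_{-x}=\Pi_x^*$. The series converges on a line $\im\theta=\eps'>\eps$, so $\|\Pi_x\|\le Ke^{-\eps'|x|}$ for $x<0$. By symmetry the same holds for $x>0$.
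\end{proof}

The identities $\Pi^2=\Pi$ and $\CU\Pi=\Pi$ persist in the whole strip. In particular, $\Pi$ is an orthogonal projection of rank $k$ on the real axis.

\begin{proof}[Proof of Theorem \ref{thm:dich}]
(a) Let $v_k>v_{k+1}$ and take $\Pi$ from Lemma~\ref{lem:reflect}. Shifting the contour and using $\CU\Pi=\Pi$, we find
\[
\kappa_k=\int\tr(\Pi X_1)=\int\tr(\Pi V).
\]
Among orthogonal projections of rank $k$, the trace against $V(\theta)$ is maximized only by the spectral projection for $v_1,\dots,v_k$, and the maximum is $\kappa_k$. So $\Pi$ is this spectral projection.

Choose a smooth periodic unitary matrix $E(\theta)$ whose first $k$ columns span $\ran\Pi(\theta)$. Then
\[
E(\theta+\Phi_0)^*A(\theta)E(\theta)=B(\theta)\oplus B^\perp(\theta),\qquad B(\theta)\in U(k).
\]
Differentiating shows that $\tr(\Pi X_1)-i\tr(B^{-1}\dot B)$ has the form $f(\theta+\Phi_0)-f(\theta)$. Hence $-\kappa_k$ is the winding number of $\det B$, and so it is an integer. Since also $\kappa_d=\nu$, taking differences proves (a).

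(b) If $u(W_{\Phi_0})=0$, then $\Lambda_\eps(\Phi_0)=0$ for some $\eps$. By upper semicontinuity, \eqref{eq:crit} holds near $\Phi_0$, and Lemma~\ref{lem:boot} gives (i).

Otherwise $u(W_{\Phi_0})\ge d^{-2}$ by (a), and $v_k>v_{k+1}$ for some $k$. The integer $d\kappa_k-k\nu$ is then positive. Let $\Phi=2\pi n/m$ with $|\Phi-\Phi_0|\le2\pi/m^2$, and form all products along the $\Phi$-orbit. Then $E^*A_mE=B_m\oplus B_m^\perp+O(1/m)$.

As $\theta$ runs through $[0,2\pi/m]$, the eigenvalues of $e^{i\nu m\theta/d}A_m(\theta)$ stay in $d$ arcs of length at most $2\pi u(W_\Phi)$. So the eigenvalues of $e^{i\nu m\theta/d}B_m(\theta)$ stay in $d$ arcs of total length at most $\ell=2\pi d\,u(W_\Phi)+O(1/m)$. If $\ell<2\pi$, the argument of their product changes by at most $k\ell$. But $\det B_m$ is $2\pi/m$-periodic and winds $-\kappa_k$ times in each period, so the change has modulus $2\pi(\kappa_k-k\nu/d)\ge2\pi/d$. In either case $\ell\ge2\pi/d^2$, which proves (ii).
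\end{proof}

\subsection{Fields close to a rational field}

Near a rational field the dynamics is adiabatic. The next proof uses the classical exponentially accurate averaging scheme \cite{Neishtadt,Nenciu}.

\begin{lemma}\label{lem:adiab}
Let $\Phi_0$ be rational with denominator $q$. Suppose that for $(\bC_0,\Phi_0)$ the matrix $A_q(\theta)$ has simple spectrum for all real $\theta$. Then there is $\eps>0$ such that \eqref{eq:crit} holds for all $(\bC,\Phi)$ near $(\bC_0,\Phi_0)$ with $\Phi\ne\Phi_0$.
\end{lemma}

\begin{proof}
Put $\eta=q(\Phi-\Phi_0)$ and $M(\theta)=e^{i\nu q\theta/d}A_q(\theta)$, which has period $2\pi d$. Then $q\Lambda(\Phi,y)$ is the growth rate of the products $M(\theta+(t-1)\eta)\cdots M(\theta)$ on the line $\im\theta=y$.

At $(\bC_0,\Phi_0)$, the eigenvalues of $M$ have real-analytic arguments $\omega_1<\dots<\omega_d<\omega_1+2\pi$ on $\bbR$. Their sum is constant, because $\det M$ is. Extend the labels by $\omega_{j+d}=\omega_j+2\pi$. Translating $\theta$ by a period shifts the labels by an integer $s$ and changes the sum by $2\pi s$. So $s=0$ and every $\omega_j$ is periodic.

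Choose a periodic analytic basis of eigenvectors $E(\theta)$. Fix $h>0$ such that $E^{\pm1}$ and $\Delta_0=\diag(e^{i\omega_j})$ are holomorphic near the strip $|\im\theta|\le h$ and the diagonal entries of $\Delta_0$ remain distinct there. Given a small $\delta>0$, for $(\bC,\Phi)$ close enough to $(\bC_0,\Phi_0)$ we have $|\eta|\le\delta$ and
\[
E(\theta+\eta)^{-1}M(\theta)E(\theta)=\Delta_0(\theta)+R_0(\theta),\qquad\|R_0\|_h\le\delta .
\]
The constants below do not depend on $\delta$ or $\eta$.

Consider a matrix function $\Delta+R$ on a strip of width $h'\le h$, where $\Delta$ is diagonal, $\|\Delta-\Delta_0\|_{h'}\le2\delta$ and $\|R\|_{h'}\le\delta$. Let $R^{\rm d}$ be the diagonal part of $R$. Let $Y$ be the off-diagonal solution of $[\Delta,Y]=R^{\rm d}-R$, and put $Y_\eta=Y(\cdot+\eta)$. Then $\|Y\|_{h'}\le K\|R\|_{h'}$, and
\begin{gather*}
(\idty+Y_\eta)^{-1}(\Delta+R)(\idty+Y)=\Delta+R^{\rm d}+\tilde R,\\
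\tilde R=(\idty+Y_\eta)^{-1}\big((Y-Y_\eta)\Delta+RY-Y_\eta R^{\rm d}\big).
\end{gather*}
Cauchy's estimate gives $\|\tilde R\|_{h'-\rho}\le K_0(\delta+|\eta|/\rho)\|R\|_{h'}$. With $\rho=4K_0|\eta|$ and $\delta\le1/(4K_0)$, the remainder is halved. After $\lfloor h/(2\rho)\rfloor$ such steps, the cocycle is conjugated to $\Delta+R$ with
\[
\|\Delta-\Delta_0\|_{h/2}\le2\delta,\qquad\|R\|_{h/2}\le e^{-c/|\eta|}.
\]

For $\eps\le h/2$, the function $\im\omega_j(\cdot\pm i\eps)$ has mean zero, and it is $O(\eps)$ together with its derivative. Comparing with an integral, we see that its sum over $t$ consecutive points of an $\eta$-orbit is at most $K\eps/|\eta|+Kt|\eta|$ in modulus. So on the lines $\im\theta=\pm\eps$, any product of $t$ consecutive factors $\Delta$ has norm at most $\Gamma e^{K\delta t}$, where $\Gamma=e^{K\eps/|\eta|}$. Expanding in $R$, a product of $t$ consecutive factors $\Delta+R$ has norm at most $\Gamma(e^{K\delta}+\Gamma\|R\|_{h/2})^t$.

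Fix $\eps$ with $K\eps\le c/2$. Then $q\Lambda_\eps(\Phi)\le K\delta+e^{-c/(2\delta)}$, and \eqref{eq:crit} follows for small $\delta$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

The following proposition is proved in Section~\ref{sec:trans}.

\begin{prop}\label{prop:generic}
Almost every $\bC\in U(d)^J$ has both of the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For every rational field and every real $\theta$, the spectrum of $A_m(\theta)$ is simple.
\item For every irrational field, $u(W_\Phi)=0$.
\end{enumerate}
\end{prop}

Let $\bC_0$ be as in the proposition. For each field $\Phi_0$ there is $\eps>0$ such that \eqref{eq:crit} holds in a neighborhood of $(\bC_0,\Phi_0)$, except possibly at $\Phi=\Phi_0$ when $\Phi_0$ is rational. For rational $\Phi_0$ this is Lemma~\ref{lem:adiab}. For irrational $\Phi_0$ it follows from Lemma~\ref{lem:slope} and upper semicontinuity.

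By compactness of the circle of fields, there are an open neighborhood $\mathcal N$ of $\bC_0$, a number $\eps_0>0$ and a finite set $\mathcal F$ of rational fields with the following property. For $\bC\in\mathcal N$ and $\Phi\notin\mathcal F$, condition \eqref{eq:crit} holds with some $\eps\ge\eps_0$.

Lemma~\ref{lem:boot}(b) now gives part (a) of the theorem on $\mathcal N$. The fields in $\mathcal F$ are absorbed into $K$, since $u\le2J$. For irrational $\Phi$, Lemma~\ref{lem:boot}(a) gives $u(W_\Phi)\le1/(2d^2)$, so $u(W_\Phi)=0$ by Theorem~\ref{thm:dich}. This is (b). The union of the sets $\mathcal N$ is open and has full measure.

For (c), let $z_1,\dots,z_d$ be the eigenvalues of $A_m(0)$. By \eqref{eq:chambers} and $|\dot\omega_s|\le m\,u(W_\Phi)$, the spectrum of $W_\Phi^m$ lies within arc distance $\pi u(W_\Phi)$ of these points. So the norm in (c) is at most $2^{d-1}\pi u(W_\Phi)$. Since $z\mapsto z^m$ preserves Lebesgue measure on the circle, the spectrum of $W_\Phi$ has measure at most $2\pi d\,u(W_\Phi)$. \qed

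\subsection{Proof of Proposition \ref{prop:generic}}\label{sec:trans}

We show that a violation of (a) or (b) imposes two real conditions on the coins. The one remaining parameter, $\theta$ in (a) and $\Phi$ in (b), can absorb only one of them.

\begin{lemma}\label{lem:null}
Let $\CZ\subset U(d)^J\times\bbR$. Suppose that for each $p\in\CZ$ there is, in local coordinates, a surjective real-linear map $\lambda_p$ to $\bbC$ with $\lambda_p(\tilde p-p)=o(|\tilde p-p|)$ as $\tilde p\to p$ in $\CZ$. Then the projection of $\CZ$ to $U(d)^J$ has measure zero.
\end{lemma}

\begin{proof}
Let $\ell=Jd^2$ and work in a chart in $\bbR^{\ell+1}$. For $p\in\CZ$, choose a rational matrix $\pi:\bbR^{\ell+1}\to\bbR^{\ell-1}$ that is injective on $\ker\lambda_p$. Then there is an integer $j$ such that $|\tilde p-p|\le j|\pi(\tilde p-p)|$ for all $\tilde p\in\CZ$ with $|\tilde p-p|\le1/j$. Sort the points by $(\pi,j)$ and cut each class into pieces of diameter at most $1/j$. This shows that $\CZ$, and hence its projection, is a countable union of Lipschitz images of subsets of $\bbR^{\ell-1}$.
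\end{proof}

Put $G_j=D_{j+1}C_{j+1}\cdots D_JC_J$, so that $G_J=\idty$ and $G_0=A$. Replacing each $C_j$ by $C_je^{iH_j}$ with Hermitian $H_j$ replaces $A$ by
\[
A\big(\idty+iY_H+O(|H|^2)\big),\qquad Y_H=\sum_{j=1}^JG_j^{-1}H_jG_j=Y_H^\# .
\]
We identify a linear functional $\zeta$ on matrix-valued trigonometric polynomials with the formal series $\sum_x\zeta_xe^{ix\theta}$ for which $\zeta(Y)=\sum_x\tr(\zeta_xY_{-x})$. The condition $\zeta\circ\CU=\zeta$ then reads $A\zeta A^{-1}=\zeta(\cdot+\Phi)$, and we call such a series \emph{invariant}.

\begin{lemma}\label{lem:split}
Let $\zeta$ be invariant and $\zeta(Y_H)=0$ for all $H$. Then $\zeta_0=0$, and both series $\zeta^\pm=\sum_{\pm x>0}\zeta_xe^{ix\theta}$ are invariant.
\end{lemma}

\begin{proof}
Let $\zeta^{(j)}=G_j\zeta G_j^{-1}$. Since $\zeta(Y_H)=\sum_j\tr(\zeta^{(j)}_0H_j)$, the constant terms of $\zeta^{(1)},\dots,\zeta^{(J)}$ vanish. So does the constant term of $\zeta^{(0)}=\zeta(\cdot+\Phi)$.

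We pass from $\zeta^{(j)}$ to $\zeta^{(j-1)}$ by conjugating with $C_j$ and then with $D_j$. In the block decomposition given by $P_j$, conjugation with $D_j$ fixes the diagonal blocks, raises the frequencies of one off-diagonal block by one, and lowers those of the other by one. Hence the image of $(\zeta^{(j)})^+$ has frequencies $\ge0$, and the image of $(\zeta^{(j)})^-$ has frequencies $\le0$. The constant terms of these two images lie in different blocks and add up to zero, so both vanish. Therefore $(\zeta^{(j)})^\pm$ is mapped to $(\zeta^{(j-1)})^\pm$. Composing these steps gives $A\zeta^\pm A^{-1}=\zeta^\pm(\cdot+\Phi)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:generic}(a)]
It suffices to treat one rational field. We can choose the coins so that $A$ is unitarily equivalent to a product of diagonal shift symbols and an arbitrary constant diagonal unitary. Hence the discriminant of $A_m(0)$ is a nontrivial real-analytic function of $\bC$. We discard its zero set, which is null.

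Among the remaining pairs $(\bC,\theta)$, let $\CZ$ consist of those for which $A_m(\theta)$ has exactly $l$ distinct eigenvalues, where $l<d$ is fixed. Let $p=(\bC,\theta_0)\in\CZ$. Near $\theta_0$ there are analytic rank-one eigenprojections $\Pi_1(\theta),\dots,\Pi_d(\theta)$ of $A_m(\theta)$, and the eigenvalues are distinct for complex $\theta\ne\theta_0$ near $\theta_0$. Two of them, say the first two, take the same value $z$ at $\theta_0$. Let $e_1,e_2$ be unit vectors in the ranges of $\Pi_1(\theta_0),\Pi_2(\theta_0)$.

Let $\tilde p=((C_je^{iH_j})_j,\tilde\theta)\in\CZ$ be at a small distance $\delta$ from $p$, and let $\tilde M$ be the corresponding value of $A_m$. The eigenvalue $z$ does not split, because the number of distinct eigenvalues is unchanged. So $e_1$ and $e_2$ are within $O(\delta)$ of a single eigenspace of the unitary matrix $\tilde M$, and $\langle e_1,\tilde Me_2\rangle=O(\delta^2)$. By Taylor expansion,
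\[
iz\,\xi(Y_H)+(\tilde\theta-\theta_0)\langle e_1,\dot A_m(\theta_0)e_2\rangle=O(\delta^2),\qquad\xi(Y):=\sum_{t=0}^{m-1}\langle e_1,(\CU^tY)(\theta_0)e_2\rangle .
\]
By Lemma~\ref{lem:null}, it is enough to show that $H\mapsto\xi(Y_H)$ maps onto $\bbC$.

If it does not, there is $\beta\in\bbR$ with $\re(e^{i\beta}\xi(Y_H))=0$ for all $H$. Put
\[
N=e^{i\beta}|e_2\rangle\langle e_1|+e^{-i\beta}|e_1\rangle\langle e_2|,\qquad\zeta(Y)=\sum_{t=0}^{m-1}\tr\big(N\,(\CU^tY)(\theta_0)\big).
\]
Then $\zeta(Y_H)=0$ for all $H$, and $\zeta$ is invariant because $N$ commutes with $A_m(\theta_0)$. For $\im\theta>0$, summing geometric series gives
\[
\zeta^+(\theta)=\sum_{t=0}^{m-1}\frac{A_t(\theta_0)NA_t(\theta_0)^{-1}}{e^{-i(\theta-\theta_0-t\Phi)}-1}.
\]
By Lemma~\ref{lem:split}, $\zeta^+$ is invariant, so $\zeta^+(\theta)$ commutes with $A_m(\theta)$. For $\theta=\theta_0+iy$ with small $y>0$, it therefore commutes with $\Pi_1(\theta)$. Since $y\zeta^+(\theta_0+iy)\to N$ as $y\downarrow0$, the matrix $N$ commutes with $|e_1\rangle\langle e_1|$. This is false.
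\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:generic}(b)]
Fix $1\le k<d$ and $\kappa\in\bbZ$. Let $\CZ$ be the set of pairs $(\bC,\Phi)$ with $\Phi$ irrational, $v_k>v_{k+1}$ and $\kappa_k=\kappa$. By Theorem~\ref{thm:dich}(a), these countably many sets cover all pairs with irrational $\Phi$ and $u(W_\Phi)\ne0$. We verify the hypothesis of Lemma~\ref{lem:null} at $p=(\bC,\Phi)\in\CZ$. Choose $\eps>0$ such that the cocycle is $k$-dominated, with slope $\kappa$, on all lines $0<\im\theta\le\eps$. Let $\Pi$ be as in Lemma~\ref{lem:reflect}, and write $\Pi^\perp=\idty-\Pi$.

\emph{Step 1: linearization.} Let $\tilde p=((C_je^{iH_j})_j,\Phi+\eta)\in\CZ$ be at a small distance $\delta$ from $p$. Its cocycle is $k$-dominated on the line $\im\theta=\eps$ with the same slope $\kappa$. Since $\tilde p\in\CZ$, Lemma~\ref{lem:reflect} applies to it and yields a projection $\Pi+Z$ that is holomorphic in the strip. By (F2), the symmetry $Z^\#=Z$ and the maximum principle, $\|Z\|_\eps\to0$ as $\delta\to0$. Expanding the invariance equation of $\Pi+Z$ gives
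\begin{equation}\label{eq:lin}
\big\|\,i[\Pi,Y_H]+\eta\,\CU\dot\Pi+\CU Z-Z\,\big\|_{\eps/2}=O\big(\delta^2+\delta\|Z\|_\eps\big)=o(\delta).
\end{equation}

\emph{Step 2: an invariant functional.} Consider a continuous function $f$ on a line $\im\theta=y\in(0,\eps]$. By \eqref{eq:dom}, $\CU^t(\Pi f\Pi^\perp)$ decays exponentially as $t\to+\infty$, and $\CU^t(\Pi^\perp f\Pi)$ does so as $t\to-\infty$. Applying $\#$ shows that on the line $\im\theta=-y$ the two time directions are exchanged. In particular,
\begin{equation}\label{eq:diag}
\text{a continuous invariant function on a line $\im\theta=\pm\eps$ commutes with $\Pi$.}
\end{equation}
Let $Y_0=\Pi Y_0\Pi^\perp$ be periodic and holomorphic near the strip $|\im\theta|\le\eps$, and define
\[
\xi(Y)=\sum_{t\in\bbZ}\int\tr\big((\CU^tY_0)\,Y\big).
\]
Move the contour to $\im\theta=\eps/2$ for $t\ge0$ and to $\im\theta=-\eps/2$ for $t<0$. This shows that the series converges exponentially fast and that $|\xi(Y)|\le K\|Y\|_{\eps/2}$ for periodic holomorphic $Y$. Moreover, $\xi\circ\CU=\xi$ and $\xi([\Pi,Y])=-\xi(Y)$.

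We can choose $Y_0$ such that $\xi(Y_0^\#)\ne0$. To see this, take a constant matrix $N$ with $Y_1=\Pi N\Pi^\perp\not\equiv0$. The function
\[
\omega\mapsto\sum_{t\in\bbZ}e^{it\omega}\int\tr\big((\CU^tY_1)Y_1^\#\big)
\]
is continuous and has mean $\int\tr(Y_1Y_1^*)>0$. As $\Phi$ is irrational, it is nonzero at $\omega=j\Phi$ for some $j\in\bbZ$. This value equals $\xi(Y_0^\#)$ for $Y_0=e^{ij\theta}Y_1$.

Applying $\xi$ to \eqref{eq:lin} eliminates $Z$ and leaves
\[
-i\,\xi(Y_H)+\eta\,\xi(\dot\Pi)=o(\delta).
\]

\emph{Step 3: surjectivity.} It remains to show that $H\mapsto\xi(Y_H)$ maps onto $\bbC$. Suppose that $\re(e^{i\beta}\xi(Y_H))=0$ for some $\beta$ and all $H$. Put
\[
\zeta(Y)=e^{i\beta}\xi(Y)+e^{-i\beta}\,\overline{\xi(Y^\#)}.
\]
This functional is linear and invariant, and it vanishes on all $Y_H$. Its coefficients satisfy $\|\zeta_x\|\le Ke^{\eps|x|/2}$. So $\zeta^\pm$ converges uniformly on the line $\im\theta=\pm\eps$. By Lemma~\ref{lem:split} and \eqref{eq:diag}, $\zeta_0=0$ and $\zeta^\pm$ commutes with $\Pi$ on that line. Since $Y_0^\#=\Pi^\perp Y_0^\#\Pi$, and its Fourier series converges in the norm $\|\cdot\|_\eps$,
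\[
\zeta(Y_0^\#)=\int_\eps\tr(\zeta^+Y_0^\#)+\int_{-\eps}\tr(\zeta^-Y_0^\#)=0 .
\]
On the other hand, $(\CU^tY_0)Y_0=0$ for all $t$, so $\xi(Y_0)=0$. Therefore $\zeta(Y_0^\#)=e^{i\beta}\xi(Y_0^\#)\ne0$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:ss}}\label{sec:ss}

\subsection{Velocity, revivals and spectrum}

For the walk \eqref{eq:ss}, $A$ takes values in $SU(2)$ and has degree at most one. Its coefficient of $e^{-i\theta}$ is $a_1P_+C_2$, which has rank at most one and trace $a_1a_2$. The product of all $m$-th roots of unity is $(-1)^{m-1}$. So the coefficient of $e^{-im\theta}$ in $\tr A_m$ is $\alpha=(-1)^{m-1}(a_1a_2)^m$. As $\tr A_m$ is real, \eqref{eq:chambers} gives
\begin{equation}\label{eq:trace}
\cos\omega(\theta)=\tfrac12\tr A_m(\theta)=\gamma+r\cos(m\theta-\arg\alpha),
\end{equation}
where $e^{\pm i\omega(\theta)}$ are the eigenvalues of $A_m(\theta)$. In particular $|\gamma|\le1-r$. By the Cayley--Hamilton theorem, \eqref{eq:trace} is equivalent to
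\[
W_\Phi^m+W_\Phi^{-m}=2\gamma+\alpha T^m+\bar\alpha T^{-m},
\]
and (b) follows.

Write $\gamma\pm r=\cos(\mu\mp\lambda)$ with $0\le\lambda\le\mu\le\pi-\lambda$. Then $\gamma=\cos\mu\cos\lambda$ and $r=\sin\mu\sin\lambda$. If $r=0$, then $\lambda=0$ and $v(W_\Phi)=0$. If $r>0$, put $x=\cos\omega$. Differentiating \eqref{eq:trace}, we get for $|x|<1$
\[
\Big(\frac{\dot\omega}m\Big)^2=\frac{r^2-(x-\gamma)^2}{1-x^2}=\sin^2\lambda-\frac{(x\cos\lambda-\cos\mu)^2}{1-x^2}.
\]
The last term vanishes identically if $\lambda=\pi/2$. Otherwise its infimum is zero, attained or approached at $x=\cos\mu/\cos\lambda$, which lies in $[\gamma-r,\gamma+r]$. Thus
\begin{equation}\label{eq:vsin}
v(W_\Phi)=\sin\lambda,\qquad v(W_\Phi)\sin\mu=r .
\end{equation}
Part (a) follows from $(1\pm r)^2-\gamma^2=(\sin\mu\pm\sin\lambda)^2$ and $\sin\lambda\le\sin\mu\le1$.

The spectrum of $W_\Phi^m$ consists of the two arcs $\pm[\mu-\lambda,\mu+\lambda]$. Since $T^{-1}W_\Phi T=e^{i\Phi}W_\Phi$, the spectrum of $W_\Phi$ is their full preimage under $z\mapsto z^m$, and it has measure $4\lambda$. For $r>0$ the dispersion relations are analytic and not constant, so $W_\Phi^m$, and hence $W_\Phi$, has absolutely continuous spectrum. This proves (c).

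\subsection{The typical rate}

By \eqref{eq:vsin}, we need a lower bound on $\sin\mu$. Put $\delta=\min_\pm\|A_m(0)\pm\idty\|$. The eigenphase $\omega(0)$ can be taken in $[\mu-\lambda,\mu+\lambda]$, so
\begin{equation}\label{eq:delta}
\delta\le2\min\{\mu,\pi-\mu\}\le\pi\sin\mu .
\end{equation}
The next lemma shows that $\delta$ is rarely small. Its proof is a quantitative version of the argument for Lemma~\ref{lem:split}.

\begin{lemma}\label{lem:quant}
There is an absolute constant $c_0>0$ with the following property. If $m\ge2$ and $\delta\le c_0/m$, then the derivative of $A_m(0)$ with respect to $(C_1,C_2)\in SU(2)^2$ has norm at least $c_0$.
\end{lemma}

\begin{proof}
For a Pauli matrix $N$, put $N_t=A_t(0)NA_t(0)^{-1}$ and consider the series $\xi$ with coefficients
\[
\xi_x=\frac1m\sum_{t=0}^{m-1}N_te^{-ixt\Phi}.
\]
Let $\xi^{(j)}=G_j\xi G_j^{-1}$ for $j=0,1,2$. All these series have $m$-periodic coefficients, and their constant terms are Hermitian and traceless. Let $\tau_0$ be the maximum of $\|\xi^{(j)}_0\|$ over $j=1,2$ and the three choices of $N$.

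To first order, varying the coins changes $A_m(0)^{-1}\,dA_m(0)$ by $i\sum_{t<m}(\CU^tY_H)(0)$. The trace of this matrix against $N$ is $im\sum_j\tr(\xi_0^{(j)}H_j)$. So the derivative has norm at least $m\tau_0$. It therefore suffices to bound $m\tau$ from below by an absolute constant, where $\tau=\tau_0+\delta$. We may assume $m\tau\le1$. All implied constants below are absolute.

The coefficients of $\xi^{(0)}-\xi(\cdot+\Phi)$ have norm $\|N_m-N\|/m\le2\delta/m$. Let $[\,\cdot\,]$ denote truncation to the frequencies $1,\dots,m-1$. Conjugation with $D_jC_j$ moves frequencies by at most one. Hence $D_jC_j[\xi^{(j)}](D_jC_j)^{-1}-[\xi^{(j-1)}]$ consists of four boundary terms, and by $m$-periodicity each is bounded by $\|\xi_0^{(j)}\|$ or $\|\xi_0^{(j-1)}\|$. Uniformly on the real axis, we obtain
\[
A[\xi]A^{-1}=[\xi](\cdot+\Phi)+O(\tau),\qquad[\xi](0)=N+O(\tau).
\]
Let $\Xi(\theta)$ be the complex $3\times3$ matrix whose columns are the Pauli coordinates of the three polynomials $[\xi]$. Then
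\[
\Xi(\theta+\Phi)=R(\theta)\Xi(\theta)+O(\tau),\qquad\Xi(0)=\idty+O(\tau),
\]
where $R(\theta)\in SO(3)$ represents conjugation with $A(\theta)$.

By the discrete Parseval identity, the mean of $\|\Xi\|_{\rm HS}^2$ over any real $\Phi$-orbit is at most $3$. Along the orbit, the norm varies by $O(m\tau)$. Hence $\Xi=O(1)$. It follows that $\Xi^\top\Xi$ and $\det\Xi$ differ by $O(m\tau)$ from their orbit averages. These averages contain only frequencies divisible by $m$, while the frequencies of $\Xi$ lie in $[1,m-1]$. Using the value of $\Xi$ at $0$, we get
\[
\Xi^\top\Xi=e^{im\theta}\idty+O(m\tau),\qquad\det\Xi=c_1e^{im\theta}+c_2e^{2im\theta}+O(m\tau)
\]
with bounded constants $c_1,c_2$. Comparing coefficients in $(\det\Xi)^2=\det(\Xi^\top\Xi)$ gives
\[
c_1^2=O(m\tau),\qquad c_2^2=O(m\tau),\qquad2c_1c_2=1+O(m\tau).
\]
These three relations are incompatible if $m\tau$ is small.
\end{proof}

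For large $m$, let $\mathcal B_\Phi\subset SU(2)^2$ be the set of coins with $\delta\le m^{-5}$. The second derivatives of $A_m(0)$ with respect to the coins are $O(m^2)$. So by Lemma~\ref{lem:quant}, each point of $\mathcal B_\Phi$ is the center of a coordinate ball of radius $cm^{-2}$ on which some real-linear functional of $A_m(0)$, of norm one, has derivative at least $c$ in a fixed direction. By Fubini's theorem, $\mathcal B_\Phi$ fills a fraction at most $Km^{-3}$ of this ball. Covering $\mathcal B_\Phi$ by such balls with bounded overlap shows that its measure is at most $Km^{-3}$.

There are at most $m$ fields with denominator $m$. By the Borel--Cantelli lemma, almost every pair of coins therefore lies in only finitely many of the sets $\mathcal B_\Phi$. For all other rational fields with large $m$, \eqref{eq:vsin} and \eqref{eq:delta} give $v(W_\Phi)\le\pi m^5r$. The finitely many remaining fields are absorbed into $K$, and (d) follows. \qed

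\end{document}
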